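\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}

\DeclareMathOperator{\Int}{int}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Independence and ergodic measures]{A short proof that minimal systems with bounded independence have finitely many ergodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37B05; 37A15}

\begin{abstract}
Let a minimal action of a countable group have an invariant measure and no $k$-IT-tuples. We give a short, self-contained proof that almost every fiber over its maximal equicontinuous factor has at most $k-1$ points, and that it has at most $k-1$ ergodic measures. This contains the two main theorems of Huang, Lian, Shao and Ye, including the one on bounded sequence entropy, and confirms their conjecture on finite fibers for all amenable groups. The proof applies one classical lemma of McMahon twice.
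\end{abstract}

\maketitle

\section{Introduction and summary of the results}

We begin with the history of the problem, then fix the terminology and state the results.

\subsection{Background}

A minimal system with little combinatorial independence is close to its maximal equicontinuous factor. For instance, Glasner \cite{G} showed that a tame minimal system with an invariant measure is a uniquely ergodic, almost one to one extension of that factor. Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO} added that almost every fiber is a single point.

Huang, Lian, Shao and Ye \cite[Theorems A and C]{HLSY} went beyond the tame case. For a minimal system $(X,T)$ with maximal equicontinuous factor map $\pi$, they proved the following.
\begin{enumerate}
\item[(I)] If $T$ is amenable, $\pi$ is almost finite to one, and there are no $k$-IT-tuples for some $k\ge2$, then there are only finitely many ergodic measures.
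\item[(II)] If $T$ is abelian and the sequence entropy is bounded, then $\pi$ is almost finite to one and there are only finitely many ergodic measures.
\end{enumerate}
Their proof of (I) lifts $\pi$ to an open map by means of the hyperspace and extends a quantitative estimate for Haar measure from \cite{FGJO}. For (II) they also use the structure theorem of Maass and Shao \cite{MS}. They conjectured that the hypothesis on $\pi$ in (I) follows from the absence of $k$-IT-tuples.

Three later papers are close to this one. Liu, Wang and Xu \cite{LWX} improved the bound in (I), and gave a shorter proof of a sharper form of (II) which rests on Auslander's theorem on regionally proximal tuples \cite{A2}. Liu, Xu and Zhang \cite{LXZ} used that theorem and the hyperspace to obtain the bound $k-1$ in (I). They proved the conjecture for incontractible systems, and for local Bronstein systems with an invariant measure; this covers virtually nilpotent groups. C.~Liu \cite[Theorems 1.2 and 1.4]{L} obtained the bound $k-1$ for amenable groups with no hypothesis on $\pi$, using joinings over measure-theoretic compact factors. His result bounds the supports of conditional measures rather than the fibers themselves.

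Our purpose is to prove (I), (II) and the conjecture by one elementary argument. It uses no hyperspaces, regional proximality, structure theorems or ergodic theorems.

\subsection{Group actions and independence}

Throughout, $T$ is a countably infinite discrete group, and a \emph{system} $(X,T)$ is an action of $T$ by homeomorphisms of a compact metric space. Measures are Borel probability measures. For a minimal system we write $\pi:X\to Y$ for the map onto the maximal equicontinuous factor, and $m$ for the unique invariant measure on $Y$. The map $\pi$ is \emph{almost $N$ to one} if $|\pi^{-1}(y)|=N$ for all $y$ in a dense $G_\delta$ subset of $Y$. It is \emph{almost finite to one} if this holds for some finite $N$.

Following Kerr and Li \cite{KL}, we call $J\subset T$ an \emph{independence set} for subsets $A_1,\dots,A_k$ of $X$ if
\[
\bigcap_{t\in I}t^{-1}A_{\sigma(t)}\ne\emptyset
\]
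for every nonempty finite $I\subset J$ and every $\sigma:I\to\{1,\dots,k\}$. As in \cite{HLSY}, the system has \emph{no $k$-IT-tuples} if no $k$ pairwise disjoint closed sets have an infinite independence set.

\subsection{The general criterion}

Every action of an amenable group has an invariant measure, so our first result contains (I).

\begin{thmA}
Let $(X,T)$ be a minimal system with an invariant measure. Suppose that it has no $k$-IT-tuples, where $k\ge2$. Then
\begin{enumerate}
\item $|\pi^{-1}(y)|\le k-1$ for $m$-almost every $y\in Y$;
\item $\pi$ is almost $N$ to one for some $N\le k-1$;
\item $(X,T)$ has at most $k-1$ ergodic measures.
\end{enumerate}
\end{thmA}

Here is the idea. If (1) fails, there are $k$ disjoint compact sets whose images in $Y$ share a set $C$ of positive measure. We build an independence set for neighborhoods of these sets one element at a time. At stage $n$ we have $k^n$ points, and a positive proportion of the motions of $Y$ carry all their images into $C$. This condition is open, so it survives when each point is split into $k$ nearby points. It also provides, after lifting from $Y$ to $X$, the next element of the independence set. The openness and the lifting both come from Lemma~\ref{mcmahon}.

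That lemma is due to McMahon \cite{Mc}; see also \cite[Chapter 9]{A1}. The lifting statement, Lemma~\ref{lift}, is a form of a theorem of McMahon and Wu \cite{MW} on orbit closures of open boxes; compare also the interior saturation property in \cite[Section 3]{LXZ}. The plan of getting independence from an overlap of positive measure, by a branching construction in a compact group, comes from \cite[Proposition 3.3]{FGJO} and its extension in \cite{HLSY}. The contribution here is to combine these ideas so that the construction takes place in $X$ itself, with no hypothesis on $\pi$. All the lemmas are proved below.

\medskip
Three remarks are in order.
\begin{enumerate}
\item[(a)] Part (2) confirms \cite[Conjecture 1]{HLSY} for amenable groups, the form in which it is recorded in \cite{LXZ}. We have not found parts (1) and (2) in the literature in this generality.
\item[(b)] The invariant measure cannot be omitted from (1) or (2). There are minimal actions on the circle with no $2$-IT-tuples for which $Y$ is a point \cite[Remark 1.4]{LXZ}.
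\item[(c)] Tame systems are those with no $2$-IT-tuples \cite{KL}. So the case $k=2$ reproves the results of \cite{G} and \cite{FGJO} quoted above.
\end{enumerate}

The counting step of the proof also recovers \cite[Corollary B]{HLSY}.

\begin{corB}
If $(X,T)$ is minimal and every fiber of $\pi$ is finite, then $(X,T)$ has only finitely many ergodic measures.
\end{corB}

\subsection{Bounded sequence entropy}

For a finite open cover $\mathcal U$ of $X$, let $\mathcal N(\mathcal U)$ be the least size of a subcover. Put
\[
h_\infty(X,T)=\sup_{\mathcal U,\,(t_j)}\ \limsup_{n\to\infty}\frac1n\log\mathcal N\Big(\bigvee_{j=1}^nt_j^{-1}\mathcal U\Big),
\]
where $(t_j)$ runs over the sequences in $T$. The next theorem contains (II).

\begin{thmC}
Let $(X,T)$ be a minimal system with an invariant measure, and suppose that $h=h_\infty(X,T)$ is finite. Then $\pi$ is almost $N$ to one for some $N\le e^h$, almost every fiber has at most $e^h$ points, and there are at most $e^h$ ergodic measures.
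\end{thmC}

Section~\ref{pre} contains standard facts and McMahon's lemma. Theorem A and Corollary B are proved in Section~\ref{main}, and Theorem C in Section~\ref{bounded}.

\section{Preliminaries}\label{pre}

In this section and the next, $(X,T)$ is minimal.

\subsection{The maximal equicontinuous factor}

We use two textbook facts \cite{A1}. First, every factor map from $X$ onto an equicontinuous system is constant on the fibers of $\pi$. Second, the uniform closure $G$ of the maps $y\mapsto ty$, $t\in T$, is a compact metrizable group acting continuously and transitively on $Y$. We use the same letter for an element of $T$ and its image in $G$.

Let $\theta$ be the Haar measure of $G$, which is invariant on both sides. For Borel $B\subset Y$ the number
\begin{equation}\label{haar}
m(B)=\theta\{g\in G: gy\in B\}
\end{equation}
does not depend on $y\in Y$, and this defines an invariant measure on $Y$. Any $T$-invariant measure on $Y$ is $G$-invariant, so integrating \eqref{haar} against it shows that it equals $m$.

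If $U\subset X$ is open and nonempty, then
\begin{equation}\label{semi}
\Int\pi(U)\neq\emptyset.
\end{equation}
Indeed, take a closed set $F\subset U$ with nonempty interior. Finitely many translates of $F$ cover $X$. So finitely many translates of the closed set $\pi(F)$ cover $Y$, and one of them has interior.

\subsection{McMahon's pseudometric}

\begin{lem}[McMahon]\label{mcmahon}
Let $(Z,T)$ be a system with an invariant measure $\lambda$, and let $E\subset X\times Z$ be closed and invariant. Write $E_x=\{z:(x,z)\in E\}$. Then
\[
\rho(x,x')=\lambda(E_x\triangle E_{x'})
\]
is a continuous pseudometric on $X$, and $\rho(x,x')=0$ whenever $\pi(x)=\pi(x')$.
\end{lem}

\begin{proof}
Given $x$ and $\ep>0$, choose an open $O\supset E_x$ with $\lambda(O\setminus E_x)<\ep$. Since $E$ is compact, every $x'$ near $x$ satisfies $E_{x'}\subset O$, and hence
\begin{equation}\label{usc}
\lambda(E_{x'}\setminus E_x)<\ep.
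\end{equation}
Thus $x\mapsto\lambda(E_x)$ is upper semicontinuous. It is invariant because $E_{tx}=tE_x$. The set where it attains its maximum is therefore nonempty, closed and invariant, so the function is constant. Consequently $\rho(x,x')=2\lambda(E_{x'}\setminus E_x)$, and \eqref{usc} shows that the pseudometric $\rho$ is continuous.

Also $\rho(tx,tx')=\rho(x,x')$ for $t\in T$. Identifying points at $\rho$-distance zero thus gives a factor of $X$ on which $T$ acts by isometries. This factor map is constant on the fibers of $\pi$.
\end{proof}

\section{Counting fibers and ergodic measures}\label{main}

\subsection{From overlap to independence}

In this subsection $(X,T)$ has an invariant measure $\mu$. By minimality $\mu$ has full support. For an open set $U\subset X$ define the open set
\[
U^*=\pi^{-1}(\Int\pi(U)).
\]

\begin{lem}\label{lift}
Let $U_1,\dots,U_n$ and $B_1,\dots,B_n$ be open subsets of $X$. If some $s\in T$ satisfies $sU_j^*\cap B_j\ne\emptyset$ for all $j$, then some $t\in T$ satisfies $tU_j\cap B_j\neq\emptyset$ for all $j$.
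\end{lem}

\begin{proof}
Let $E\subset X^n$ be the closure of $\bigcup_{t\in T}t(U_1\times\dots\times U_n)$. Regard $X^n$ as $X\times Z$, where $Z=X^{n-1}$ carries the invariant measure $\lambda=\mu^{\otimes(n-1)}$ of full support.

Suppose that $U\times O\subset E$, with $U\subset X$ and $O\subset Z$ open. For $x'\in U^*$ choose $x\in U$ with $\pi(x)=\pi(x')$. The open set $O\setminus E_{x'}$ lies in $E_x\setminus E_{x'}$, so it is null by Lemma~\ref{mcmahon}, and hence empty. Therefore $U^*\times O\subset E$.

Applying this argument in each coordinate in turn gives $U_1^*\times\dots\times U_n^*\subset E$. Since $E$ is invariant, the hypothesis shows that $E$ meets the open set $B_1\times\dots\times B_n$. Hence so does some $t(U_1\times\dots\times U_n)$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{key}
Let $k\ge2$, let $A_1,\dots,A_k\subset X$ be pairwise disjoint open sets, and let $C\subset\bigcap_{i=1}^k\pi(A_i)$ be closed with $m(C)>0$. Then $A_1,\dots,A_k$ have an infinite independence set.
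\end{prop}

\begin{proof}
For $x\in X$ put
\[
D_x=\{g\in G:g\pi(x)\in C\}.
\]
These are the sections of a closed subset of $X\times G$ which is invariant under $t(x,g)=(tx,gt^{-1})$. By Lemma~\ref{mcmahon}, $\rho(x,x')=\theta(D_x\triangle D_{x'})$ is continuous.

Let $\Sigma_n=\{1,\dots,k\}^n$. We construct $t_1,t_2,\ldots\in T$ and, for each $n\geq0$, points $x_a$ $(a\in\Sigma_n)$ such that
\begin{enumerate}
\item[(i)] $t_jx_a\in A_{a_j}$ for $a\in\Sigma_n$ and $1\le j\le n$;
\item[(ii)] $c_n:=\theta\big(\bigcap_{a\in\Sigma_n}D_{x_a}\big)>0$.
\end{enumerate}
For $n=0$ there is only the empty word, and any point will do, since $\theta(D_x)=m(C)$ by \eqref{haar}.

Suppose that stage $n$ is complete. Choose an open neighborhood $U_a$ of each $x_a$ so small that $t_jU_a\subset A_{a_j}$ for $j\le n$, and $\rho(x_a,x)<c_n/k^{n+1}$ for $x\in U_a$. Then \emph{every} choice of points $z_{ai}\in U_a$ $(a\in\Sigma_n,\ 1\le i\le k)$ satisfies
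\begin{equation}\label{stable}
\theta\Big(\bigcap_{a,i}D_{z_{ai}}\Big)\ \ge\ c_n-\sum_{a,i}\rho(x_a,z_{ai})\ >\ 0.
\end{equation}

By \eqref{semi} we may pick $z_a\in U_a$ with $\pi(z_a)\in\Int\pi(U_a)$. By \eqref{stable} with $z_{ai}=z_a$, some $g\in G$ has $g\pi(z_a)\in C$ for all $a$. Choose $w_{ai}\in A_i$ with $\pi(w_{ai})=g\pi(z_a)$. Then
\[
g^{-1}\pi(w_{ai})\in\Int\pi(U_a)\qquad\text{for all }a,i.
\]
These finitely many conditions are open in $g$, so they also hold with some $s\in T$ in place of $g$. That is, $w_{ai}\in sU_a^*\cap A_i$ for all $a,i$.

Lemma~\ref{lift}, applied to the $k^{n+1}$ pairs $(U_a,A_i)$, now gives $t_{n+1}\in T$ and points $x_{ai}\in U_a$ with $t_{n+1}x_{ai}\in A_i$. These points satisfy (i) at stage $n+1$ by the choice of $U_a$, and (ii) by \eqref{stable}. This completes the induction.

By (i), $\{t_1,t_2,\dots\}$ is an independence set. It is infinite: if $j<n$, a word $a\in\Sigma_n$ with $a_j\ne a_n$ gives $t_jx_a\ne t_nx_a$, because the $A_i$ are disjoint.
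\end{proof}

\subsection{Proof of Theorem A}

For $r\ge1$ let $Y_r=\{y\in Y:|\pi^{-1}(y)|\ge r\}$. Fix a countable base of $X$. Then
\begin{equation}\label{Yr}
Y_r=\bigcup\ \pi(K_1)\cap\dots\cap\pi(K_r),
\end{equation}
where $(K_1,\dots,K_r)$ runs over the tuples of pairwise disjoint closures of basic sets. In particular $Y_r$ is an invariant $F_\sigma$ set.

\begin{lem}\label{count}
If $(X,T)$ has $r$ distinct ergodic measures, then $m(Y_r)=1$.
\end{lem}

\begin{proof}
Distinct ergodic measures $\mu_1,\dots,\mu_r$ are mutually singular. So for $\ep>0$ there are pairwise disjoint compact sets $K_i$ with $\mu_i(K_i)>1-\ep$. Each $\mu_i$ projects to $m$, whence $m(\pi(K_i))>1-\ep$. Therefore $m(Y_r)\ge m\big(\bigcap_i\pi(K_i)\big)>1-r\ep$.
\end{proof}

\begin{proof}[Proof of Theorem A]
(1) If $m(Y_k)>0$, then by \eqref{Yr} there are pairwise disjoint compact sets $K_1,\dots,K_k$ for which $C=\bigcap_i\pi(K_i)$ has positive measure. Choose open sets $A_i\supset K_i$ with pairwise disjoint closures. By Proposition~\ref{key} these closures have an infinite independence set, contrary to the hypothesis. So $m(Y_k)=0$.

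(2) Let $N$ be the least cardinality of a fiber. By (1), $N\le k-1$. The fibers with exactly $N$ points are those over $Y\setminus Y_{N+1}$. This is a nonempty invariant $G_\delta$ set, so it is dense by minimality. The same is true of its preimage in $X$.

(3) This follows from $m(Y_k)=0$ and Lemma~\ref{count}.
\end{proof}

\subsection{Proof of Corollary B}

If all fibers are finite, the sets $Y_r$ decrease to the empty set, so $m(Y_r)<1$ for some $r$. By Lemma~\ref{count} there are fewer than $r$ ergodic measures. \qed

\section{Systems with bounded sequence entropy}\label{bounded}

It remains to recall the familiar reason why independence produces sequence entropy (compare \cite{KL}).

\begin{proof}[Proof of Theorem C]
Let $k=\lfloor e^h\rfloor+1$, so that $k\ge2$ and $\log k>h$. Suppose that pairwise disjoint closed sets $K_1,\dots,K_k$ have an infinite independence set $\{t_1,t_2,\dots\}$. The sets $V_i=X\setminus\bigcup_{l\ne i}K_l$ form an open cover $\mathcal U$, and $V_i$ is the only member of $\mathcal U$ that meets $K_i$.

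For each $a\in\{1,\dots,k\}^n$ choose a point of $\bigcap_{j\le n}t_j^{-1}K_{a_j}$. No member of $\bigvee_{j\le n}t_j^{-1}\mathcal U$ contains two of these $k^n$ points. Hence $\mathcal N\big(\bigvee_{j\le n}t_j^{-1}\mathcal U\big)\ge k^n$ for all $n$, and $h\ge\log k$, a contradiction.

So $(X,T)$ has no $k$-IT-tuples, and Theorem A applies with $k-1\le e^h$.
\end{proof}

\end{document}
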